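\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Problem}[Theorem]{Problem}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fac}{Fac}

\title[Gluing and maximal green sequences]{The exact gluing condition for the existence\\ of maximal green sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cao and Li proved that gluing two skew-symmetrizable matrices along a nonnegative block $B_2$ preserves the existence of maximal green sequences. We replace nonnegativity by a necessary and sufficient condition. Attaching $B_1$ along $B_2$ preserves existence for every choice of the other matrix if and only if an initial segment of some maximal green sequence of $B_1$ makes $B_2$ nonpositive (Theorem \ref{main}). We prove the corresponding equivalence for green-to-red sequences (Theorem \ref{mainred}). We also show that a tree with ten vertices has infinitely many maximal green sequences (Theorem \ref{infinite}), which answers a question of Br\"ustle, Dupont and P\'erotin. Hence the length of a shortest maximal green sequence is not bounded in terms of the size of the matrix.
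\end{abstract}

\maketitle

\section{Introduction}

Maximal green sequences, introduced by Keller, give formulas for Donaldson--Thomas invariants and guarantee the existence of good bases of upper cluster algebras; see the survey \cite{K}. A basic problem is to decide which skew-symmetrizable matrices have one. By Muller \cite{M}, existence passes to principal submatrices. In the other direction, Cao and Li \cite{CL}, extending work of Garver and Musiker \cite{GM}, proved that
$$B=\begin{pmatrix}B_1&B_3\\B_2&B_4\end{pmatrix}$$
has a maximal green sequence if $B_1$ and $B_4$ do and $B_2\geq0$. The same holds for green-to-red sequences. This reduces both problems to irreducible matrices, that is, to those whose quiver is strongly connected. Bucher, Machacek, Runburg, Yeck and Zewde \cite{BMRYZ} later gave a more general sufficient condition: a shuffle of maximal green sequences of the blocks is maximal green if each of its mutations is component preserving.

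We determine exactly what can replace the hypothesis $B_2\geq 0$. Fix $B_1,B_2,B_3$ and let $B_4$ vary, allowing it further indices that are not joined to $B_1$. Theorem \ref{main} says that $B$ inherits a maximal green sequence from every such $B_4$ \emph{if and only if} $B_2$ becomes nonpositive at some moment of a maximal green sequence of $B_1$. The theorem of Cao and Li is the case of the last moment. Intermediate moments give reductions of irreducible matrices. Theorem \ref{mainred} says that, when $B_1$ has a green-to-red sequence, $B$ always inherits a green-to-red sequence \emph{if and only if} $B_2$ becomes nonpositive after some mutations of $B_1$. The main content of both theorems is necessity, since sufficiency can be obtained with the methods of \cite{BMRYZ,CL}.

One of our tools is a description of all maximal green sequences of a matrix whose off-diagonal blocks are sufficiently divisible (Theorem \ref{shuffle}). It allows us to force a maximal green sequence through prescribed cones by adding indices to the matrix.

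The condition in Theorem \ref{main} ranges over all maximal green sequences of $B_1$, so one would like to know whether they are finite in number. This is true for Dynkin and affine quivers and for acyclic quivers with three vertices \cite{BDP}, and for the mutation classes of tame quivers \cite{BHIT}. The question for wild quivers was raised in \cite{BDP}. Theorem \ref{infinite} answers it negatively. (In \cite[Section 4.1]{K}, finiteness is stated for acyclic quivers with a reference to Igusa and Zhou. Theorem \ref{infinite} shows that this statement is too strong. Their finiteness theorem in \cite{IZ} concerns tame algebras.) As a consequence, irreducible matrices of size at most $11$ can have arbitrarily long shortest maximal green sequences (Corollary \ref{long}).

Section 2 collects the known results that we use. Section 3 treats shuffles. The two gluing theorems are proved in Section 4, and the infinite family is constructed in Section 5.

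\section{Preliminaries}

Let $B=(b_{ij})$ be an integer matrix indexed by a finite set $J$, and let $S=\mathrm{diag}(s_j)$ be a positive integer diagonal matrix with $SB$ skew-symmetric. We draw $i\to j$ when $b_{ij}>0$, and write $[a]_+=\max(a,0)$. Mutation at $k$ negates row and column $k$ and adds $\mathrm{sgn}(b_{ik})[b_{ik}b_{kj}]_+$ to every other entry $b_{ij}$. The same rule applies to extra rows and columns. Put
$$\langle g,c\rangle=\sum_j s_jg_jc_j,\qquad \omega(c,c')=\langle Bc',c\rangle .$$
The form $\omega$ is skew-symmetric. For $I\subseteq J$, let $B_I$ be the principal submatrix and $\pi_I:\mathbb R^J\to\mathbb R^I$ the projection. Vectors in $\mathbb R^I$ are extended by zero when necessary.

A sequence of mutations $\sigma$ transforms $B$, with an identity matrix placed below it, into $B_\sigma$ with the $C$-matrix $C_\sigma$ below it. The columns $c_j$ of $C_\sigma$ are the $c$-vectors of $\sigma$. Let $g_j$ be the $g$-vectors of $\sigma$ \cite{FZ}, and let $K_\sigma$ be the cone they span, called a {\bf $G$-cone}.

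\begin{Theorem}[\cite{GHKK,NZ}]\label{basic}
(i) Each $c_k$ is nonnegative ($\varepsilon_k=1$, green) or nonpositive ($\varepsilon_k=-1$, red). The $c$-vectors and the $g$-vectors are bases of $\mathbb Z^J$, and
$$\langle g_i,c_j\rangle=s_i\delta_{ij},\qquad s_i(B_\sigma)_{ij}=\omega(c_i,c_j).$$

(ii) Mutation at $k$ replaces $c_k$ by $-c_k$. For $j\neq k$, it replaces $c_j$ by $c_j+[\varepsilon_k(B_\sigma)_{kj}]_+c_k$ and keeps $g_j$.

(iii) The $G$-cones form a fan. An integer vector $\xi$ lies in $K_\sigma$ if and only if $\xi$, appended to $B$ as an extra column, becomes nonnegative under $\sigma$.
\end{Theorem}

The last assertion holds because the mutation rule for an extra column is the rule by which $g$-vectors change with the initial seed.

The {\bf steps} of $\sigma$ are the $c$-vectors at the successively mutated indices, each taken just before its mutation. The sequence is {\bf green-to-red} if $C_\sigma\leq0$. It is a {\bf maximal green sequence} if in addition all its steps are nonnegative. ``Time $t$'' means the moment after $t$ mutations.

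\begin{Theorem}[\cite{BHIT}; see also \cite{M}]\label{rot}
(i) If $\sigma$ is green-to-red, then $C_\sigma=-P$, where $Pe_j=e_{p(j)}$ for a permutation $p$ and $PS=SP$. The existence of a green-to-red sequence is invariant under mutation.

(ii) If $(k_1,\dots,k_N)$ is a maximal green sequence of $B$, then $(k_2,\dots,k_N,p^{-1}(k_1))$ is a maximal green sequence of $\mu_{k_1}(B)$ with the same permutation.

(iii) A maximal green sequence never mutates at $k$ when the current matrix has $b_{kj}>0$ and $|b_{kj}b_{jk}|\geq4$ for some $j$.
\end{Theorem}

\begin{Theorem}[{\cite[3.3, 3.6, 4.5, 4.6]{CL}}]\label{caoli}
Let $B=\left(\begin{smallmatrix}B_1&B_3\\B_2&B_4\end{smallmatrix}\right)$ with $B_2\geq0$. Then sequences of mutations at indices of $B_1$ leave $B_4$ unchanged. A maximal green (respectively, green-to-red) sequence of $B_1$ followed by one of $B_4$ is such a sequence of $B$.
\end{Theorem}

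Since mutation commutes with $B\mapsto -B$, the first assertion also holds for $B_2\leq0$.

With principal coefficients, a cluster monomial has the form $x^gF(\hat y)$. Here $g$ is its $g$-vector, $\hat y_j=y_j\prod_ix_i^{b_{ij}}$, and the polynomial $F$ has nonnegative coefficients and constant term $1$ \cite{FZ,GHKK}. The next lemma is Muller's restriction argument \cite{M}. For (i) and (iii), see also \cite{CL2} and \cite{Q}. We recall the proof because we need this precise form.

\begin{Lemma}\label{res}
Let $I\subseteq J$. The steps of $\sigma$ supported in $I$ are, in order, the steps of a mutation sequence $\sigma|_I$ of $B_I$, and the following hold.

(i) $\pi_I(K_\sigma)\subseteq K_{\sigma|_I}$. In particular, if $\sigma$ is maximal green or green-to-red, then so is $\sigma|_I$.

(ii) Every $c$-vector of $\sigma$ supported in $I$ is a $c$-vector of $\sigma|_I$.

(iii) Setting $y_j=0$ and $x_j=1$ for $j\notin I$ sends a cluster variable of $\sigma$ with $g$-vector $g$ to the cluster monomial of $\sigma|_I$ with $g$-vector $\pi_I(g)$.
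\end{Lemma}

\begin{proof}
Let $\mathfrak D(B)$ be the cluster scattering diagram with principal coefficients, drawn in $\mathbb R^J$. By \cite{GHKK}, it is determined by consistency and its incoming walls $(e_j^\perp,1+\hat y_j)$. The $G$-cones are chambers, and the facet of $K_\sigma$ opposite to $g_k$ carries the function $1+\hat y^{\varepsilon_kc_k}$. The cluster monomial with $g$-vector $g\in K_\sigma$ is obtained from $x^g$ by wall-crossing from $K_\sigma$ to the positive orthant.

Setting $y_j=0$ for $j\notin I$ removes the walls whose normal is not supported in $I$. By uniqueness, what remains is the inverse image of $\mathfrak D(B_I)$. Follow $\sigma$ through generic points of the successive facets. If the normal is not supported in $I$, the projected path stays in its chamber. Otherwise it crosses a facet with the same primitive normal, and this is a mutation of $B_I$. This proves the first assertion and (i), and specializing the wall-crossings proves (iii). For (ii), prolong $\sigma$ by the mutation at the given $c$-vector.
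\end{proof}

We also need an obstruction in rank three. It combines the Markov constant of \cite{BBH} with the use of kernel vectors in \cite{S}.

\begin{Lemma}\label{markov}
Let $B$ be a $3\times3$ matrix whose quiver is an oriented cycle, and let $x,y,z$ be the three weights $\sqrt{|b_{ij}b_{ji}|}$. If $x,y,z\geq2$ and $\kappa:=x^2+y^2+z^2-xyz\leq4$, then $B$ has no green-to-red sequence.
\end{Lemma}

\begin{proof}
Mutate at the vertex opposite to $z$, and put $z'=xy-z$. Then $zz'=x^2+y^2-\kappa>0$, so the new quiver is a cycle with weights $x,y,z'$ and the same $\kappa$. From $(z-2)(z'-2)=(x-y)^2+4-\kappa\geq0$ and $z+z'\geq4$ we get $z'\geq2$. By induction every $B_\sigma$ is cyclic, so its kernel is spanned by a strictly positive vector.

Take $u>0$ with $Bu=0$. By Theorem \ref{basic}, $C_\sigma^{-1}u\in\ker B_\sigma$, and a mutation changes only one coordinate of this vector. Hence $C_\sigma^{-1}u>0$ for all $\sigma$, which excludes $C_\sigma\leq0$.
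\end{proof}

\section{Shuffles of maximal green sequences}

In this section we describe the cones along a maximal green sequence by its steps. We then use this to find all maximal green sequences of certain block matrices.

\begin{Lemma}\label{cone}
Consider a maximal green sequence with steps $\beta_1,\dots,\beta_N$. Its $G$-cone at time $t$ is
$$K_t=\{\xi:\ \langle\xi,\beta_i\rangle\leq0\text{ for }i\leq t,\quad \langle\xi,\beta_i\rangle\geq0\text{ for }i>t\}.$$
In particular, for each $\xi$, the times $t$ with $\xi\in K_t$ form an interval.
\end{Lemma}

\begin{proof}
Let $C_t$ be the $C$-matrix at time $t$, and apply Theorem \ref{rot} (ii) $t$ times. A green mutation multiplies the $C$-matrix on the right by a matrix depending only on the index and the current exchange matrix. At time $N$ the $C$-matrix is $-P$ and the exchange matrix is $P^{-1}BP$. So the steps of the rotated sequence are
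$$C_t^{-1}\beta_{t+1},\dots,C_t^{-1}\beta_N,\ -C_t^{-1}\beta_1,\dots,-C_t^{-1}\beta_t.$$
They are nonnegative, and they include all unit vectors by Lemma \ref{res} with $|I|=1$. Hence the columns of $C_t$ span the same cone as $-\beta_1,\dots,-\beta_t,\beta_{t+1},\dots,\beta_N$. Now take dual cones.
\end{proof}

\begin{Definition}
Let $J=J_1\sqcup\dots\sqcup J_r$, and let $d_{ab}\geq0$ be the greatest common divisor of the entries of the block $J_a\times J_b$. The partition is {\bf strong} if, for all $a\neq b$, either $d_{ab}=0$ or $d_{ab}d_{ba}\geq4$.
\end{Definition}

Part (i) below is the shuffling theorem of \cite{BMRYZ}, with its hypothesis expressed through $\omega$. Part (ii) is a converse. It rests on Theorem \ref{rot} (iii), which was used in a related way for acyclic quivers in \cite{IZ2}.

\begin{Theorem}\label{shuffle}
(i) Choose a maximal green sequence of each $B_{J_a}$ and shuffle these sequences. Let $\delta_1,\dots,\delta_N$ be their steps in the shuffled order. If
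\begin{equation}\label{star}
\omega(\delta_i,\delta_j)\leq0\quad\text{whenever $i<j$ and $\delta_i,\delta_j$ come from different parts},
\end{equation}
then the shuffle is a maximal green sequence of $B$.

(ii) If the partition is strong, then every maximal green sequence of $B$ arises in this way.
\end{Theorem}

\begin{proof}
Suppose that at some time the $C$-matrix is block diagonal, its blocks being the current $C$-matrices of the parts. Mutate at a green index $k\in J_a$ with $c$-vector $\delta$. By Theorem \ref{basic}, this situation persists if and only if the current entries satisfy
\begin{equation}\label{cp}
b_{kj}\leq0\quad\text{for all }j\notin J_a.
\end{equation}
We have $s_kb_{kj}=-\langle B\delta,c_j\rangle$. So (\ref{cp}) says that $\pi_{J_b}(B\delta)$ lies in the current cone of the part $J_b$ for every $b\neq a$. For a shuffle of maximal green sequences, Lemma \ref{cone} identifies this with the inequalities in (\ref{star}) that involve $\delta$. Induction gives (i).

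For (ii), it is therefore enough to prove (\ref{cp}) at every mutation of a maximal green sequence of $B$. Assume inductively that each off-diagonal block is still divisible by its $d_{ab}$. Then (\ref{cp}) follows from Theorem \ref{rot} (iii). Consequently $b_{ik}b_{kj}\leq0$ when $i,j\notin J_a$, and these entries $b_{ij}$ do not change. If exactly one of $i,j$ lies in $J_a$, then $b_{ij}$ changes by a multiple of an entry of its own block. So divisibility persists.
\end{proof}

For $\xi_1,\dots,\xi_q\in\mathbb Z^J$, define $B[\xi_1,\dots,\xi_q]$ by adding indices $w_1,\dots,w_q$ with $s_{w_l}=1$ and
$$b_{jw_l}=2(\xi_l)_j,\qquad b_{w_lj}=-2s_j(\xi_l)_j,\qquad b_{w_{l+1}w_l}=2=-b_{w_lw_{l+1}}.$$
All other new entries are zero.

\begin{Corollary}\label{probe}
The maximal green sequences of $B[\xi_1,\dots,\xi_q]$ are exactly the sequences obtained from a maximal green sequence of $B$ by inserting $w_1,\dots,w_q$, in this order, at times $t_1\leq\dots\leq t_q$ with $\xi_l\in K_{t_l}$.
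\end{Corollary}

\begin{proof}
The partition $J,\{w_1\},\dots,\{w_q\}$ is strong. We have $\omega(e_{w_{l+1}},e_{w_l})>0$, and $\omega(\beta,e_{w_l})=2\langle\xi_l,\beta\rangle$ for $\beta\in\mathbb Z^J$. Apply Theorem \ref{shuffle} and Lemma \ref{cone}.
\end{proof}

\section{The existence of maximal green sequences}

Throughout this section we fix a skew-symmetrizable matrix
$$A=\begin{pmatrix}B_1&B_3\\B_2&0\end{pmatrix}$$
indexed by $I\sqcup V$, where $I$ is the index set of $B_1$. Write $\mathbf b_v$ for the column of $B_3$ indexed by $v\in V$. By Theorem \ref{basic} (iii), a mutation sequence $\sigma$ of $B_1$ makes $B_2$ nonpositive if and only if $K_\sigma$ contains every $\mathbf b_v$.

\begin{Definition}
An {\bf extension} of $A$ is a skew-symmetrizable matrix
$$B=\begin{pmatrix}B_1&\begin{pmatrix}B_3&0\end{pmatrix}\\ \begin{pmatrix}B_2\\0\end{pmatrix}&B_4\end{pmatrix},$$
where $B_4$ is indexed by any finite set that contains $V$ and is disjoint from $I$.
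\end{Definition}

\subsection{The gluing condition for maximal green sequences}

\begin{Theorem}\label{main}
The following are equivalent.

(a) For every extension $B$ of $A$, the matrix $B$ has a maximal green sequence if and only if $B_4$ has one.

(b) Some initial segment, possibly empty or complete, of a maximal green sequence of $B_1$ makes $B_2$ nonpositive.

If $A$ is skew-symmetric, it suffices to consider skew-symmetric extensions in (a).
\end{Theorem}

\begin{proof}
(b)$\Rightarrow$(a). If $B$ has a maximal green sequence, so does $B_4$, by Lemma \ref{res}. Conversely, insert a maximal green sequence of $B_4$ into the given sequence of $B_1$ at the end $t$ of the given segment. For a step $\gamma$ of $B_4$, the vector $\pi_I(B\gamma)=\sum_v\gamma_v\mathbf b_v$ lies in $K_t$. So Lemma \ref{cone} gives (\ref{star}), and Theorem \ref{shuffle} (i) applies.

(a)$\Rightarrow$(b). We construct one extension that forces (b).

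\emph{Step 1: the extension.} For each $v\in V$, take a quiver of type $D_5$ with trivalent vertex $v$ and four new vertices, and give all five the symmetrizer $s_v$. Let $D$ be the matrix of the disjoint union of these quivers, and $H\supseteq V$ its index set. Let $\widehat A$ be the extension with $B_4=D$.

A Dynkin quiver has a maximal green sequence whose steps are all the positive roots \cite{BDP}. In the copy of $D_5$ containing $v$, three positive roots have coefficient $2$ at $v$. Call them $v$-steps. By shuffling, we obtain a maximal green sequence of $D$, with steps $\gamma_1,\dots,\gamma_r$ and cones $L_0,\dots,L_r$, and a time $h$ such that every $v$ has a $v$-step before $h$ and a $v$-step after $h$.

Form a list $\underline\xi$ as follows: for $j=0,\dots,r$ in turn, write down all $g$-vectors of $L_j$, and then write them down again. By Corollary \ref{probe}, $D[\underline\xi]$ has a maximal green sequence. By (a), so does the extension $\widehat A[\underline\xi]$. Corollary \ref{probe} and the interval property in Lemma \ref{cone} now give a maximal green sequence of $\widehat A$, with cones $\mathcal K_t$, and times $t_0\leq\dots\leq t_r$ such that
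$$0\times L_j\subseteq\mathcal K_{t_j}.$$

Restrict this sequence to $I$, and let $K(t)$ be the cone of $B_1$ reached by the restriction of the first $t$ mutations. We claim:
\begin{equation}\label{claim}
\text{if $\gamma_j$ is a $v$-step, then $\mathbf b_v\in K(t)$ for some $t$ with $t_{j-1}\leq t\leq t_j$.}
\end{equation}
By the choice of $h$ and the interval property, (\ref{claim}) implies that $K(t_h)$ contains every $\mathbf b_v$. This is (b).

\emph{Step 2: cones that contain $0\times L$.} Let $L$ be a $G$-cone of $D$, and let $\sigma$ be any mutation sequence of $\widehat A$ with $0\times L\subseteq K_\sigma$. By Lemma \ref{res}, $\pi_H(K_\sigma)$ lies in a $G$-cone, which must be $L$. Similarly, $\pi_I(K_\sigma)$ lies in a pointed cone.

For a $g$-vector $\varphi$ of $L$, write $(0,\varphi)=\sum a_ig_i$ with $a_i\geq0$. If $a_i>0$, then $\pi_I(g_i)=0$ by pointedness, and $\pi_H(g_i)$ is proportional to $\varphi$ because $\varphi$ is extremal in $L$. Both vectors are primitive, so $g_i=(0,\varphi)$. Call the $|H|$ indices obtained in this way \emph{outer}, and the remaining $|I|$ indices \emph{inner}.

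The inner $c$-vectors are orthogonal to $0\times L$, so they are supported in $I$. By Lemma \ref{res} (ii), they are the $c$-vectors of $\sigma|_I$. The matrices of $c$-vectors and of $g$-vectors are thus block triangular, with unimodular diagonal blocks. By duality and primitivity, the inner $g$-vectors project to the $g$-vectors of $\sigma|_I$, and the outer $c$-vectors project to the $c$-vectors of $L$. These correspondences preserve symmetrizers, since $s_i=\langle g_i,c_i\rangle$. By Theorem \ref{basic} (i), the exchange matrix on the inner indices is therefore $(B_1)_{\sigma|_I}$, up to relabelling.

\emph{Step 3: proof of (\ref{claim}).} Put $\gamma=\gamma_j$, and let $t$ be the last time with $0\times L_{j-1}\subseteq\mathcal K_t$. Since $\pi_H(\mathcal K_{t_j})=L_j$, the interval property gives $t_{j-1}\leq t<t_j$. It also shows that $0\times(L_{j-1}\cap L_j)\subseteq\mathcal K_{t+1}$. So the next mutation is at the outer index $k$ with $\pi_H(c_k)=\gamma$.

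Starting from time $t$, undo the restricted sequence by mutating at inner indices. The outer $g$-vectors do not change, so Step 2 applies to the resulting seed. Its inner $c$-vectors are the $e_i$ with $i\in I$, and we label the inner indices accordingly. In this seed $g_i=(e_i,\psi_i)$ with $\psi_i\in L_{j-1}$, and $c_k=(\beta,\gamma)$ for some $\beta\in\mathbb Z^I$. We have
$$0=\langle g_i,c_k\rangle=s_i\beta_i+\langle\psi_i,\gamma\rangle,\qquad\langle\psi_i,\gamma\rangle\geq0.$$
Thus $\beta\leq0$, and sign-coherence of $c_k$ gives $\beta=0$. Since $\pi_V(\gamma)=2e_v$ and $s_k=s_v$, Theorem \ref{basic} (i) shows that the entries $(i,k)$ and $(k,i)$ in this seed are $2(B_3)_{iv}$ and $2(B_2)_{vi}$.

Now redo the restricted sequence. At time $t$, the inner parts of column and row $k$ are twice the mutated column and row $v$ of $A$. In particular, their entries are even. Since the next mutation is at $k$, Theorem \ref{rot} (iii) shows that this part of row $k$ is nonpositive. So the mutated column $\mathbf b_v$ is nonnegative, that is, $\mathbf b_v\in K(t)$.

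If $A$ is skew-symmetric, take all $s_j=1$. Then the extension used above is skew-symmetric.
\end{proof}

\begin{Remark}
If $B_2\geq0$, every $\mathbf b_v$ lies in the negative orthant, which is the last cone of any maximal green sequence. So the existence statement of \cite[Theorem 4.5]{CL} is the case of the complete segment.
\end{Remark}

\begin{Example}
The matrix $B_1=\left(\begin{smallmatrix}0&1&-1\\-1&0&1\\1&-1&0\end{smallmatrix}\right)$ has the maximal green sequence $(2,3,1,2)$. For $a,c\geq0$ and $b>0$, the mutation $\mu_2$ sends the row $(-a,b,-b-c)$ to $(-a,-b,-c)$. Let all rows of $B_2$ have this form, with $a,b,c$ depending on the row, and let $B_4$ be indexed by $V$. Then $B$ is irreducible. Nevertheless, $(2,\mathbf j,3,1,2)$ is a maximal green sequence of $B$ for every maximal green sequence $\mathbf j$ of $B_4$.
\end{Example}

\subsection{The gluing condition for green-to-red sequences}

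We use two formulas of Fomin and Zelevinsky. First, by \cite[Proposition 3.13]{FZ}, coefficients in any semifield $\mathbb P$ satisfy
\begin{equation}\label{yformula}
y_{j;\sigma}=y^{c_j}\prod_iF_{i;\sigma}|_{\mathbb P}(y)^{(B_\sigma)_{ij}}.
\end{equation}
Second, let $X(x;y)$ be a cluster monomial of $B$ with principal coefficients, and let $\overline X$ be the one in the same position for $-B$. The data $(-B,y)$ and $(B,y^{-1})$ give the same exchange relations. So the separation formula \cite[Theorem 3.7]{FZ} gives
\begin{equation}\label{dual}
\overline X(x;y)=y^fX(x;y^{-1}),\qquad f_j=\deg_{y_j}X.
\end{equation}

\begin{Theorem}\label{mainred}
The following are equivalent.

(a) For every extension $B$ of $A$, the matrix $B$ has a green-to-red sequence if and only if $B_4$ has one.

(b) $B_1$ has a green-to-red sequence, and some mutation sequence of $B_1$ makes $B_2$ nonpositive.

If $A$ is skew-symmetric, it suffices to consider skew-symmetric extensions in (a).
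\end{Theorem}

\begin{proof}
(b)$\Rightarrow$(a). Apply the given mutation sequence to $B$. The lower left block becomes nonpositive. By Theorem \ref{caoli}, applied to the reverse sequence, the lower right block is still $B_4$. Now (a) follows from Theorem \ref{caoli} with the blocks interchanged, Theorem \ref{rot} (i) and Lemma \ref{res}.

(a)$\Rightarrow$(b). Taking $B_4=0$, we see that $A$ has a green-to-red sequence $\sigma$. Hence $B_1$ has one too. For $v\in V$, let $X_v$ be the cluster variable of $\sigma$ with $g$-vector $-e_v$. Let $k_v$ be its index and $F_v$ its $F$-polynomial.

\emph{Step 1: $\deg_{y_u}F_v\leq\delta_{uv}$ for all $u,v\in V$.} Suppose that $d=\deg_{y_u}F_v>\delta_{uv}$. Let $N$ be a large multiple of $2s_v$. Form an extension $B$ by adding to $A$ two indices $w,w'$, with $s_w=s_v$, $s_{w'}=s_u$ and
$$b_{wv}=N,\qquad b_{uw'}=N,\qquad b_{w'w}=\left(\delta_{uv}+\tfrac12\right)N^2.$$
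The opposite entries are determined by the symmetrizer, and all other new entries are zero. If $u\neq v$, then $B_4$ is acyclic. If $u=v$, then $\mu_v(B_4)$ is acyclic. In both cases $B_4$ has a green-to-red sequence. We show that $B$ has none.

Apply $\sigma$ to $B$. Regard $I\sqcup V\sqcup\{w\}$ as the set of exchangeable indices, and row $w'$ as coefficients $y_j=\zeta^{b_{w'j}}$ in the tropical semifield generated by $\zeta$. On $I\sqcup V$, row $w$ is always $N$ times row $v$ of the $C$-matrix of $A$. Hence $\varepsilon_kb_{kw}\leq0$ at each mutation, and $c_w$ remains $e_w$. At the end, the only nonzero entry of column $w$ in the exchangeable rows is $b_{k_vw}=N$. The $F$-polynomials at indices in $I\sqcup V$ are those of $A$, and $F_v$ has tropical value $\zeta^{-Nd}$. By (\ref{yformula}), the final value of $b_{w'w}$ is
$$\left(\delta_{uv}+\tfrac12-d\right)N^2<0.$$

Along $\sigma$, the entries between $\{w,w'\}$ and $I\sqcup V$ are $N$ times integers independent of $N$. So $b_{w'w}/N^2$ stays in $\frac12+\mathbb Z$ and is independent of $N$. At some mutation, say at $k$, it passes from positive to negative. Just before this mutation we have a cycle $w'\to w\to k\to w'$. Let $x,y$ be the weights of its two arrows at $k$, and let $z,z'$ be the weights between $w$ and $w'$ before and after the mutation. Then $x,y$ are positive constants times $N$, while $z,z'$ are positive constants times $N^2$, and $z+z'=xy$. For large $N$ we get $x,y,z\geq2$ and
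$$x^2+y^2+z^2-xyz=x^2+y^2-zz'<0.$$
By Lemma \ref{markov}, Lemma \ref{res} and Theorem \ref{rot} (i), $B$ has no green-to-red sequence. This contradicts (a).

\emph{Step 2: the columns $\mathbf b_v$ lie in one $G$-cone.} By Lemma \ref{res} (iii) for the subset $\{v\}$, the polynomial $F_v$ becomes $1+y_v$ when the other variables vanish. Together with Step 1, this shows that $F_v$ has degree exactly $1$ in $y_v$, and that the coefficient of $y_v$ is a polynomial $\Phi_v$ in the $y_i$, $i\in I$, with constant term $1$. After setting $x_u=1$ for all $u\in V$, the coefficient of $y_v$ in $X_v$ is
$$Z_v(x;y)=x^{\mathbf b_v}\Phi_v(\hat y),$$
where the $\hat y_i$ are now those of $B_1$.

By (\ref{dual}), setting $y_u=0$ and $x_u=1$ for all $u\in V$ sends $\overline X_v$ to $Z_v(x;y^{-1})$ times a monomial in $y$. By Lemma \ref{res} (iii) for $-A$, this is a cluster monomial of $-B_1$, in the cluster of a sequence $\sigma'$ that does not depend on $v$. Now apply (\ref{dual}) to $B_1$. Up to a Laurent monomial in $y$, the element $Z_v$ is a cluster monomial of $B_1$ in the cluster of $\sigma'$. Both are polynomials in $y$ with nonzero constant term, so they are equal. The $g$-vector of $Z_v$ is $\mathbf b_v$. Hence $\mathbf b_v\in K_{\sigma'}$ for every $v$, which is (b).

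The assertion about skew-symmetric matrices follows as before.
\end{proof}

\begin{Example}
Let $B_1=\left(\begin{smallmatrix}0&2\\-2&0\end{smallmatrix}\right)$, $B_2=(1,-2)$ and $B_3=-B_2^T$. The mutation $\mu_1$ sends $B_2$ to $(-1,0)$, so the conditions of Theorem \ref{mainred} hold. The only maximal green sequence of $B_1$ is $(2,1)$, along which $B_2$ becomes $(-3,2)$ and then $(3,-4)$. So the conditions of Theorem \ref{main} fail, although $A$ itself has the maximal green sequence $(3,2,1,3)$.
\end{Example}

\section{A tree with infinitely many maximal green sequences}

In this section we show that infinitely many cones can occur in condition (b) of Theorem \ref{main}.

\subsection{Chains of torsion classes}

Let $\Lambda$ be the complex path algebra of an acyclic quiver $Q$. Write $\tau$ for the Auslander--Reiten translation, $\chi$ for the Euler form and $q$ for the Tits form. Maximal green sequences of $Q$ correspond bijectively to finite maximal chains of torsion classes in $\mathrm{mod}\,\Lambda$, and distinct torsion classes in such chains correspond to distinct $G$-cones \cite{BDP,BST,DIJ}.

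For a rigid module $R$, consider the torsion class $\mathcal E(R)=\{M:\Ext^1(R,M)=0\}$. By Jasso's reduction \cite{J}, the torsion classes between $\Fac R$ and $\mathcal E(R)$ are in bijection with the torsion classes of
$$R^\perp=\{M:\Hom(R,M)=0=\Ext^1(R,M)\}.$$
This is again the module category of a path algebra \cite{GL}. We say that $R$ has {\bf finite type} if $q$ is positive definite on
$$\{d:\chi(M,d)=0\text{ for every indecomposable summand $M$ of $R$}\}.$$
In that case $R^\perp$ is of Dynkin type, so the interval $[\Fac R,\mathcal E(R)]$ is finite.

\begin{Lemma}\label{chain}
Let $R_1,\dots,R_l$ be rigid modules of finite type such that
\begin{equation}\label{ext}
\Ext^1(R_i,R_j)=0\quad\text{whenever } i\leq j+1.
\end{equation}
If $R_1$ is preprojective and $R_l$ is preinjective, then $\mathcal E(R_1)$ belongs to a finite maximal chain of torsion classes.
\end{Lemma}

\begin{proof}
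Let $\mathcal T_i$ be the smallest torsion class containing $R_i,\dots,R_l$, and consider
$$\mathrm{mod}\,\Lambda\supseteq\mathcal E(R_1)\supseteq\mathcal T_1\supseteq\dots\supseteq\mathcal T_l\supseteq0.$$
By (\ref{ext}), both $\mathcal T_i$ and $\mathcal T_{i+1}$ lie in $[\Fac R_{i+1},\mathcal E(R_{i+1})]$, and $\mathcal T_1$ lies in $[\Fac R_1,\mathcal E(R_1)]$. The class $\mathcal E(R_1)=\{M:\Hom(M,\tau R_1)=0\}$ omits only finitely many indecomposables, and $\mathcal T_l=\Fac R_l$ contains only finitely many. So there are finitely many torsion classes between any two consecutive terms. Any maximal refinement of the chain is therefore finite.
\end{proof}

\subsection{The construction}

\begin{Theorem}\label{infinite}
Let $Q$ be the tree with a central vertex and three arms of three further vertices each, with all arrows pointing towards the centre. Then $Q$ has infinitely many maximal green sequences.
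\end{Theorem}

\begin{proof}
\emph{Step 1: notation.} A dimension vector has an entry $m$ at the centre and entries $d^a_1,d^a_2,d^a_3$ along arm $a$, counted from the centre. Put $d^a_0=m$ and $d^a_4=0$. Then
\begin{equation}\label{tits}
2q(d)=\sum_{a=1}^3\sum_{j=0}^3(d^a_j-d^a_{j+1})^2-m^2.
\end{equation}
The Coxeter transformation is given by
\begin{equation}\label{cox}
m'=d^1_1+d^2_1+d^3_1-m,\qquad (d')^a_j=d^a_{j+1}+m'-d^a_1,
\end{equation}
as one checks on the projectives.

For $0\leq x,y,z\leq3$, write $xyz$ for the module with $\mathbb C$ at the centre and at the first $x$, $y$ and $z$ vertices of the three arms, with identity maps. There is a nonzero map $xyz\to x'y'z'$ exactly when $x\leq x'$, $y\leq y'$ and $z\leq z'$, and such a map is injective. The projective resolution
$$0\to(000)^{\oplus2}\to x00\oplus0y0\oplus00z\to xyz\to0$$
gives $\chi(xyz,d)=d^1_x+d^2_y+d^3_z-2m$, and
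\begin{equation}\label{rule}
\Ext^1(xyz,x'y'z')\neq0\iff\text{at least two of $x>x'$, $y>y'$, $z>z'$ hold}.
\end{equation}
In particular, these modules are rigid, hence determined by their dimension vectors. If exactly one of $x,y,z$ is $0$, then by (\ref{cox}) the functor $\tau$ replaces that coordinate by $3$ and lowers the other two by $1$.

Let $\Theta$ be the rotation of the arms $xyz\mapsto zxy$, followed by $\tau$. It is left exact on modules, it induces an autoequivalence of the derived category, and $\Theta^3=\tau^3$. We define the following modules by listing their summands:
$$
\begin{array}{lll}
X_1=\{001\}, & Y_1=\{102,012,022,032\}, & Z_1=\{132,133\},\\
X_2=\{002,011\},\quad & Y_2=\{102,112,022,032\},\quad & Z_2=\{133,232\},\\
X_3=\{002,012\}, & Y_3=\{102,112,122,032\}, & Z_3=\{233\}.\\
& Y_4=\{102,112,122,132\}, &
\end{array}
$$
Then $\Theta Y_1=\{103,130,131,132\}$. For $n\geq0$, we shall apply Lemma \ref{chain} to the list
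\begin{equation}\label{list}
\Theta^{-n}(X_1,X_2,X_3),\quad \Theta^{k}(Y_1,Y_2,Y_3,Y_4)\ \ (k=-n,\dots,0),\quad \Theta Y_1,\ Z_1,\ Z_2,\ Z_3.
\end{equation}

\emph{Step 2: the list consists of modules.} Put $W=132$. Since $032\subseteq W$ and $\Theta(032)=W$, left exactness gives
\begin{equation}\label{mono}
W\subseteq\Theta W\subseteq\Theta^2W\subseteq\cdots.
\end{equation}
Thus $\Hom(W,\tau^3W)\neq0$. The preprojective and preinjective components are directed, so $W$ is regular.

Every summand of an $X_i$ or a $Y_i$ embeds in $W$, so it is not preinjective. Hence all terms of (\ref{list}) are modules. Next, $\tau$ acts by $210\mapsto103\mapsto032\mapsto321$. So $012$ and $102$ lie in the $\tau$-orbit of $W$ up to a permutation of the arms, and they are regular. Every summand of a $Y_i$ or a $Z_i$ contains one of these two, so it is not preprojective. Its images under positive powers of $\Theta$ in the derived category are therefore also modules.

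Finally, $X_1$ is projective. By (\ref{cox}), $233=\tau I_1$ and $133=\tau^2I_2$, where $I_j$ is the injective at the $j$-th vertex of the first arm. So (\ref{list}) starts with a preprojective module and ends with a preinjective one.

\emph{Step 3: condition (\ref{ext}).} By (\ref{rule}), the pairs $(M,N)$ of summands of $X_1,X_2,X_3,Y_1,\dots,Y_4$ with $\Ext^1(M,N)\neq0$ are as follows:
\begin{itemize}
\item $N=001$, and $M$ is a summand of some $Y_i$;
\item $N=011$, and $M\neq012$ is a summand of some $Y_i$;
\item $M=1y2$ and $N=0y'2$ with $y>y'$.
\end{itemize}
In each case the first occurrence of $M$ is at least two places after the last occurrence of $N$. The same is true in $\Theta Y_1,Z_1,Z_2,Z_3$, where the pairs are $M=232$ with $N\in\{103,130,131\}$, and $M=233$ with $N\in\{103,130,131,132\}$. Moreover, $Y_4\oplus\Theta Y_1$ is rigid by (\ref{rule}).

After shifting by powers of $\Theta$, it remains to prove the following. If $M$ is a summand of an $X_i$ or a $Y_i$, then
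$$\Ext^1(M,\Theta^{k+1}Y_j)=0=\Ext^1(M,\Theta^kZ_j)\quad\text{for all }k\geq0\text{ and all }j.$$
By (\ref{mono}), $M$ embeds in $\Theta^kW$. Since $\Lambda$ is hereditary, $\Ext^1(\Theta^kW,-)$ surjects onto $\Ext^1(M,-)$. So it suffices to show that
$$\Ext^1(W,\Theta Y_j)=0=\Ext^1(W,Z_j).$$
The second equality follows from (\ref{rule}). For the first, a summand of $Y_j$ has the form $xy2$. By the Auslander--Reiten formula, $\Ext^1(W,\tau(2xy))$ is dual to $\Hom(2xy,132)=0$.

\emph{Step 4: finite type.} This property is invariant under $\Theta$, so it suffices to treat the $X_i$, $Y_i$ and $Z_i$.

For $Y_i$, put $s=d^3_2$ and $t=d^1_1$. The equations $\chi(M,d)=0$ say that $m=s+t$, that $d^2_y=m$ for $y<i$, and that $d^2_y=t$ for $i\leq y\leq3$. In (\ref{tits}), the first arm contributes at least $s^2+t^2/3$ and the third at least $(s^2+t^2)/2$. The second contributes $s^2+t^2$ if $i\leq3$, and $m^2$ if $i=4$. Hence
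$$2q(d)\geq\tfrac32s^2+\tfrac56t^2-2|st|.$$
This is positive unless $s=t=0$, because $\frac32\cdot\frac56>1$. If $s=t=0$, then $m=0$, and (\ref{tits}) is positive for $d\neq0$.

For $X_1$ and $Z_3$, the lattice is, up to a power of the Coxeter transformation, that of $Q$ with the first vertex of one arm deleted. This has type $A_7\times A_2$.

Each of $X_2,X_3,Z_1,Z_2$ contains $002$ or $133$. For either of these two modules, the lattice corresponds in the same way to deleting the second vertex of an arm, and has type $\widetilde E_7\times A_1$. On it $q$ is positive semidefinite, and the radical is spanned respectively by
$$\delta=(4;\,3,2,1;\,3,2,1;\,2,0,0),\qquad \delta'=(6;\,6,4,2;\,5,4,3;\,5,4,3).$$
Indeed, these vectors lie in the respective lattices and are isotropic. The second summand excludes the radical, since
$$\chi(011,\delta)=1,\quad\chi(012,\delta)=-1,\quad\chi(132,\delta')=1,\quad\chi(232,\delta')=-1.$$

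\emph{Step 5: conclusion.} By Lemma \ref{chain}, each class $\mathcal E(\Theta^{-n}X_1)$ lies in a finite maximal chain. Each of these classes omits only finitely many indecomposables, and for $n\geq1$ it omits $\tau\Theta^{-n}X_1$. So infinitely many of them are distinct. Hence there are infinitely many finite maximal chains.
\end{proof}

\begin{Corollary}\label{long}
For every $N$, there is an irreducible skew-symmetric matrix of size at most $11$ that has a maximal green sequence, but none of length at most $N$.
\end{Corollary}

\begin{proof}
Let $B$ be the matrix of the tree above. Infinitely many $G$-cones, and hence infinitely many $g$-vectors, occur along its maximal green sequences. Since the $G$-cones form a fan, one of these $g$-vectors, say $\xi$, lies in none of the finitely many cones reached by at most $11N$ mutations. By Corollary \ref{probe}, $B[\xi]$ has maximal green sequences, and all of them are longer than $11N$.

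The quiver of $B[\xi]$ has at most $11$ strongly connected components. Each has a maximal green sequence by Lemma \ref{res}. By Theorem \ref{caoli}, any choice of such sequences can be concatenated to one of $B[\xi]$. So some component has none of length at most $N$.
\end{proof}

Theorems \ref{main} and \ref{mainred} determine the gluings that always preserve existence. They do not decide existence for an arbitrary single irreducible matrix, which is Problem 4.12 of \cite{CL}. Corollary \ref{long} shows that this cannot be done by a search whose depth depends only on the size of the matrix. We leave the following question open.

\begin{Problem}
Is there an algorithm that decides whether a skew-symmetrizable matrix has a maximal green sequence?
\end{Problem}

\end{document}
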